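\documentclass[11pt,twoside]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\X}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{\bf Large singular solutions for conformal $Q$-curvature equations with coefficients of optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m$ be an integer with $1\le m<n/2$. We determine how regular a positive function $K$ can be when the conformal $Q$-curvature equation
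$$
P_m(v)=Kv^{\frac{n+2m}{n-2m}}\qquad\text{on }\Sn
$$
has a positive solution which is singular at exactly one point and exceeds a prescribed growth rate there. If $n\ge 2m+4$, then $K$ can be of class $C^\infty$. Such smooth functions $K$ approximate every smooth positive function in $C^{1,\beta}$ for each $\beta<1$, and they approximate the positive constants in $C^\infty$. If $n=2m+1$, $2m+2$ or $2m+3$, then $K$ can be of class $C^{0,1/2}$, $C^{0,1}$ or $C^{1,1/2}$, respectively. By the a priori estimates of Taliaferro--Zhang and Jin--Yang, these regularity classes are optimal. The earlier constructions of Taliaferro, Du--Yang and Du--Yang--Yang give $K\in C^1$ for $n\ge 2m+3$.
\end{abstract}

\section{Introduction}

Let $m\ge1$ and $n>2m$ be integers, and put
$$
d=n-2m,\qquad p=\frac{n+2m}{n-2m}.
$$
This paper concerns positive solutions with a single singular point of the conformal $Q$-curvature equation
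\begin{equation}\label{eqS}
P_m(v)=Kv^p\qquad\text{on }\Sn .
\end{equation}
Here $K$ is a positive function on the unit sphere and $P_m$ is the intertwining operator of order $2m$ (see Branson \cite{B95}). It is an elliptic differential operator which acts on the spherical harmonics of degree $j$ as multiplication by
\begin{equation}\label{eig}
\frac{\Gamma(j+\frac n2+m)}{\Gamma(j+\frac n2-m)} .
\end{equation}
Let $F:\R^n\to\Sn$ be the inverse stereographic projection sending $0$ to the south pole, and let $\rho(x)=2/(1+|x|^2)$. Denote by $I_\alpha$ the Riesz potential of order $\alpha$. The kernel of $P_m^{-1}$ is a positive multiple of $|\xi-\eta|^{-d}$, and
\begin{equation}\label{conf}
I_{2m}\big(\rho^{\frac{n+2m}2}\,f\circ F\big)=\rho^{\frac d2}\,(P_m^{-1}f)\circ F\qquad\text{for }f\in L^1(\Sn);
\end{equation}
see, e.g., \cite{JLX}. Writing again $K$ for $K\circ F$, the substitution $u=\rho^{d/2}\,v\circ F$ turns \eqref{eqS} into
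\begin{equation}\label{eqR}
(-\Delta)^mu=K(x)u^p .
\end{equation}

For $m=1$, \eqref{eqS} is the prescribed scalar curvature equation, whose singular solutions play a central role in the work of Schoen and Yau \cite{S88,SY88}. If $K$ is constant, no positive solution has exactly one singular point, by Caffarelli--Gidas--Spruck \cite{CGS}. For variable $K$, Chen--Lin \cite{CL97}, Lin \cite{Lin00}, Zhang \cite{Z02} and Taliaferro--Zhang \cite{TZ06} found regularity and flatness conditions which force the bound
\begin{equation}\label{bound}
u(x)=O(|x|^{-d/2})\qquad\text{as }x\to0
\end{equation}
at an isolated singularity. Without such conditions \eqref{bound} may fail. Taliaferro--Zhang \cite{TZ03} obtained arbitrarily large solutions with $K$ continuous, Leung \cite{Leung03} violated \eqref{bound} with $K$ Lipschitz for $n\ge5$, and Taliaferro \cite{T05} obtained arbitrarily large solutions with $K\in C^1$ for $n\ge 6$.

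For $m\ge2$, the nonexistence theorem for constant $K$ is due to Lin \cite{Lin98} and Wei--Xu \cite{WX99}. Assuming $(-\Delta)^su\ge0$ for $1\le s\le m-1$, Jin--Xiong \cite{JX21} proved \eqref{bound} for constant $K$, and Jin--Yang \cite{JY23} proved it under regularity and flatness conditions on $K$. Du and Yang \cite{DY21} extended Taliaferro's construction, with $K\in C^1$, to all $m$ and $n\ge2m+4$. Very recently Du, Yang and Yang \cite{DYY26} settled the remaining dimension $n=2m+3$, again with $K\in C^1$.

These results leave open whether large singular solutions are only an effect of the limited smoothness of $K$. We show that they are not when $n\ge2m+4$, and we find the exact threshold of smoothness in the three lower dimensions. For $d\le3$ set
$$
\X_1=C^{0,1/2},\qquad \X_2=C^{0,1},\qquad \X_3=C^{1,1/2}.
$$

\begin{theorem}\label{thmS}
Let $m\ge1$ and $n>2m$ be integers, let $\varepsilon>0$ and $\beta\in(0,1)$, and let $\varphi:(0,1)\to(0,\infty)$ be continuous. Let $k\in C^\infty(\Sn)$ be positive and let $\xi_0$ be a critical point of $k$. Then there is a positive function $K$ on $\Sn$, equal to $k$ for $|\xi-\xi_0|\ge\varepsilon$, such that \eqref{eqS} has a positive solution $v\in C^\infty(\Sn\setminus\{\xi_0\})$ with
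\begin{equation}\label{large}
v(\xi)\ne O(\varphi(|\xi-\xi_0|))\qquad\text{as }\xi\to\xi_0,
\end{equation}
and such that the following holds.
\begin{itemize}
\item[(i)] If $n\ge2m+4$, then $K\in C^\infty(\Sn)$ and $\|K-k\|_{C^{1,\beta}(\Sn)}<\varepsilon$. When $k$ is constant, this norm may be replaced by the $C^\ell(\Sn)$ norm for any prescribed $\ell$.
\item[(ii)] If $n=2m+d$ with $d\in\{1,2,3\}$, then $K\in\X_d(\Sn)$ and $\|K-k\|_{\X_d(\Sn)}<\varepsilon$.
\end{itemize}
Moreover, $v\in L^p(\Sn)$ and $v$ solves \eqref{eqS} on all of $\Sn$ in the sense of distributions.
\end{theorem}

Thus for $n\ge2m+4$ the nonexistence theorems of \cite{CGS,Lin98,WX99} do not survive $C^\infty$-small perturbations of $K$. To our knowledge, Theorem \ref{thmS} is new in every dimension, also for $m=1$.

\begin{remark}\label{sharp}
Theorem \ref{thmS} is optimal. The main theorem of Jin--Yang \cite{JY23} contains the following statement (for $m=1$ see also \cite{Lin00,TZ06}). Let $K$ lie between two positive constants in $B_2$, and let $u\in C^{2m}(B_2\setminus\{0\})$ be a positive solution of \eqref{eqR} with $(-\Delta)^su\ge0$ for $1\le s\le m-1$. Then \eqref{bound} holds in each of the following cases, where $c(\cdot)$ is continuous and $c(0)=0$:
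\begin{itemize}
\item $d=1$ and $|K(x)-K(y)|\le c(|x-y|)|x-y|^{1/2}$;
\item $d=2$ and $K\in C^1$;
\item $d=3$, $K\in C^1$ and $|\nabla K(x)-\nabla K(y)|\le c(|x-y|)|x-y|^{1/2}$;
\item $d\ge3$, $K\in C^2$, and $0$ is a regular point or a nondegenerate critical point of $K$.
\end{itemize}
The sign conditions are automatic for positive solutions on $\Sn\setminus\{\xi_0\}$. Indeed, these are distributional solutions on $\Sn$ by \cite[Proposition 2.1]{JY23}, so $u=I_{2m}(Ku^p)$ by \eqref{conf}. Hence the modulus of continuity in (ii) cannot be improved by any factor tending to zero, and $n\ge2m+4$ is the exact range in which $K$ can be smooth. Also, $C^{1,\beta}$ in (i) cannot be replaced by $C^2$ for general $k$, since the Morse functions form an open set in $C^2(\Sn)$.
\end{remark}

We deduce Theorem \ref{thmS} from a result on $\R^n$ which allows much larger singular sets. Put
$$
\Pi=\R^n\quad\text{if }d\ne4,\qquad\qquad \Pi=\{x\in\R^n:x_1=0\}\quad\text{if }d=4 .
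$$

\begin{theorem}\label{thmR}
Let $m\ge1$ and $n>2m$ be integers. Suppose that $k\in C^1(\R^n)$ lies between two positive constants and equals $1$ on a bounded open set $\Omega$. Let $\Lambda\subset\Omega\cap\Pi$ be a nonempty compact set with empty interior relative to $\Pi$. Let $\varepsilon>0$, let $\varphi:(0,1)\to(0,\infty)$ be continuous, and let $\ell\ge2$ be an integer, with $\ell\le n-1$ unless $k\equiv1$. Then there are positive functions $K$ and $u\in L^p(\R^n)\cap C^{2m}(\R^n\setminus\Lambda)$ with the following properties.
\begin{itemize}
\item[(a)] $K-k$ has compact support in $\Omega$ and is smooth in $\R^n\setminus\Lambda$. If $d\ge4$, then $K-k\in C^\infty(\R^n)$ and $\|K-k\|_{C^\ell(\R^n)}<\varepsilon$. If $d\le3$, then $\|K-k\|_{\X_d(\R^n)}<\varepsilon$. On $\Lambda$ we have $K=1$, and also $\nabla K=0$ if $d\ge3$.
\item[(b)] $u=I_{2m}(Ku^p)$. In particular, $u$ solves \eqref{eqR} classically in $\R^n\setminus\Lambda$ and in the sense of distributions in $\R^n$. Moreover, $u(x)=O(|x|^{2m-n})$ as $|x|\to\infty$, and
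$$
(-\Delta)^su>0\quad\text{in }\R^n\setminus\Lambda,\qquad s=1,\dots,m-1 .
$$
\item[(c)] For every $z\in\Lambda$, $u(x)\ne O(\varphi(|x-z|))$ as $x\to z$, $x\notin\Lambda$.
\end{itemize}
\end{theorem}

Let us derive Theorem \ref{thmS}. After a rotation and a multiplication by constants, $\xi_0=F(0)$ and $k(\xi_0)=1$. As in \cite{T05,DY21}, we first flatten $k$. Take $\vartheta\in C_c^\infty(B_2)$ with $0\le\vartheta\le1$ and $\vartheta=1$ in $B_1$, and set $k_\delta=k-\vartheta(\cdot/\delta)(k-1)$ in stereographic coordinates. Since $\nabla k(0)=0$, we have $\|k_\delta-k\|_{C^1}\le C\delta$ and $\|k_\delta-k\|_{C^2}\le C$. Hence $k_\delta\to k$ in $C^{1,\beta}$ and in $\X_1,\X_2,\X_3$ as $\delta\to0$, and $k_\delta=k$ if $k$ is constant. Fix a small $\delta$. Apply Theorem \ref{thmR} to $k_\delta$, $\Omega=B_\delta$ and $\Lambda=\{0\}$, with a sufficiently small tolerance and with the rate $\varphi(\min\{2s/\sqrt{1+s^2},1/2\})$ in place of $\varphi(s)$. Define $v$ by $v\circ F=\rho^{-d/2}u$. Then $v\in L^p(\Sn)$, $v$ satisfies \eqref{large}, and $v=P_m^{-1}(Kv^p)$ by \eqref{conf}. So $v$ is a positive distributional solution. It is locally bounded away from $\xi_0$, including at the north pole, and is therefore smooth there by elliptic regularity. This proves Theorem \ref{thmS}.

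\begin{remark}
If $k$ is only $C^1$ and $\nabla k(0)=0$, then still $k_\delta\to k$ in $C^1$. So Theorem \ref{thmR} contains the main theorems of \cite{T05,DY21,DYY26}, and adds that $K$ is $C^\infty$ near the singular point if $n\ge2m+4$, and $C^{1,1/2}$ near it if $n=2m+3$.
\end{remark}

Projecting from a point outside $\Lambda$ and taking $k\equiv1$, $\varphi\equiv1$, we obtain in the same way:

\begin{corollary}
Let $n\ge2m+5$ and let $\Lambda\subset\Sn$ be any nonempty closed set with empty interior. For all $\ell$ and $\varepsilon>0$ there is a positive $K\in C^\infty(\Sn)$ with $\|K-1\|_{C^\ell(\Sn)}<\varepsilon$ such that \eqref{eqS} has a positive distributional solution which is smooth outside $\Lambda$ and unbounded near every point of $\Lambda$.
\end{corollary}

Theorem \ref{thmR} is proved in Section \ref{sec2}. As in \cite{T05,DY21,DYY26}, the solution contains infinitely many bubbles whose scales decrease very fast. Those papers correct the sum of the bubbles by a monotone method applied to a truncated nonlinearity, and the truncation limits the smoothness of $K$. We start instead from a regular solution $u_0$ and solve the equation exactly near each bubble. The center and the scale $\lambda$ of the bubble are kept fixed. The $(n+1)$-dimensional cokernel of the linearized operator is compensated by adding to the coefficient a term
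$$
\lambda^{d/2}\sum_{j=0}^nt_jq_j(x/\lambda),\qquad |t|\le Cu_0(0),
$$
where the bubble is centered at $0$. If the $q_j$ have compact support, this term has $\X_d$ norm $O(u_0(0))$, which gives the result for $d\le3$. If the $q_j$ are the polynomials $|y|^2,y_1,\dots,y_n$, it tends to zero in $C^\infty_{\rm loc}$ when $d>4$. When $d=4$, we prepare the background so that $\Delta K$ is a specific negative multiple of $u_0$ along a hyperplane of critical points of $K$, and this forces $t\to0$. Finally, each correction is cut off and the resulting error is absorbed into $K$, so that different bubbles do not interact at all.

The gluing step is a variant of the Lyapunov--Schmidt method. For second order equations with a varying linear term, the interaction of one bubble with a positive background and the borderline role of dimension six are known from Druet \cite{D03} and Robert--V\'etois \cite{RV19}. Leung \cite{Leung11} used the method to produce blow-up sequences of regular solutions with $K\in C^{n-1,\beta}$. Summing disjointly supported perturbations to get a single smooth datum is a device familiar from Brendle \cite{Br08}. Han, Jiang, Wang, Xiong and Zhang \cite{HJWXZ} recently inserted bubbles successively on a Fowler solution to violate \eqref{bound} for the Yamabe equation in dimensions $n\ge30$; there the curvature is constant and the background metric is perturbed. Our proof does not use the results of these papers.

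\section{Proof of Theorem \ref{thmR}}\label{sec2}

We write $B_r(z)$ for the open ball of center $z$ and radius $r$, $B_r=B_r(0)$, and $I=I_{2m}$. The space of continuous functions on $\R^n$ vanishing at infinity, with the supremum norm, is $C_0(\R^n)$. For $d=1,2,3$, let $[f]_d$ denote respectively the $\frac12$-H\"older seminorm of $f$, the Lipschitz constant of $f$, and the $\frac12$-H\"older seminorm of $\nabla f$. With $j_1=j_2=0$ and $j_3=1$, we have
\begin{equation}\label{semi}
\|f\|_{\X_d}=\|f\|_{C^{j_d}}+[f]_d\le C\|f\|_{C^2},\qquad [\lambda^{d/2}f(\cdot/\lambda)]_d=[f]_d .
\end{equation}
The proof is divided into Steps 0--5.

\medskip
\noindent{\it Step 0. Preliminaries.} Let
$$
w(y)=c_{n,m}(1+|y|^2)^{-d/2},\qquad w_\lambda(x)=\lambda^{-d/2}w(x/\lambda),
$$
where $c_{n,m}>0$ is such that $w=I(w^p)$. Note that $(p-1)d=4m$ and $pd=n+2m$. For a measurable function $g$ put
$$
\|g\|_*=\sup_{\R^n}I(|g|).
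$$
By scaling,
\begin{equation}\label{scal}
\|\lambda^{2m}g(\lambda\,\cdot)\|_*=\|g\|_*,\qquad \|\one_{B_r}\|_*=Cr^{2m}.
\end{equation}
Fix exponents with $\max\{1,\frac n{4m}\}<s_1<\frac n{2m}<s_2<\infty$. The kernel $|x|^{-d}$ belongs to $L^{s_2'}(B_1)$ and to $L^{s_1'}(\R^n\setminus B_1)$. Hence
\begin{equation}\label{holder}
Ig\in C_0(\R^n)\quad\text{and}\quad\|g\|_*\le C(\|g\|_{L^{s_1}}+\|g\|_{L^{s_2}})\qquad\text{for }g\in L^{s_1}\cap L^{s_2}.
\end{equation}
This applies in particular when $|g|\le Cw^{p-1}$.

\begin{lemma}\label{dom}
Suppose that $g_\lambda\to0$ pointwise as $\lambda\to0$, and that
$$
|g_\lambda(y)|\le Cw(y)^{p-1}+\lambda^{2m}b_\lambda(\lambda y),
$$
where $b_\lambda\ge0$ and $C$ is independent of $\lambda$. Then $\limsup_{\lambda\to0}\|g_\lambda\|_*\le\limsup_{\lambda\to0}\|b_\lambda\|_*$.
\end{lemma}

\begin{proof}
We have $|g_\lambda|\le\min\{|g_\lambda|,Cw^{p-1}\}+\lambda^{2m}b_\lambda(\lambda\,\cdot)$. The first term tends to zero in $L^{s_1}\cap L^{s_2}$ by dominated convergence. Now use \eqref{holder} and \eqref{scal}.
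\end{proof}

We also use the following consequence of the interior $W^{2m+j,s}$ estimates. If $U'\Subset U$ are open and $j\ge0$, then a bounded function $f$ with $(-\Delta)^mf\in C^j(U)$ belongs to $C^{j+1}(U')$, and
\begin{equation}\label{int}
\|f\|_{C^{j+1}(U')}\le C\big(\|f\|_{L^\infty(U)}+\|(-\Delta)^mf\|_{C^j(U)}\big).
\end{equation}

\medskip
\noindent{\it Step 1. Inverting the linearized operator.} Let
$$
Z_0=\tfrac d2w+y\cdot\nabla w,\qquad Z_j=\partial_jw\quad(1\le j\le n),\qquad T\psi=I(pw^{p-1}\psi).
$$
The $Z_j$ are linearly independent and satisfy $|Z_j|\le Cw$. Differentiating the identity $w=I(w^p)$ along dilations and translations gives $TZ_j=Z_j$. Since $p+1=2n/d$, integration by parts yields, for $1\le i,j\le n$,
\begin{equation}\label{mom}
\begin{gathered}
\int y_iw^pZ_j=-\frac{\delta_{ij}}{p+1}\int w^{p+1},\qquad
\int y_i^2w^pZ_0=-\frac dn\int y_1^2w^{p+1},\\
\int pw^{p-1}Z_0=-\frac d2\int w^p .
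\end{gathered}
\end{equation}
All these integrals are over $\R^n$ and converge because $n\ge3$. Define
$$
c_*=\frac{n\int w^p}{2\int y_1^2w^{p+1}}>0 .
$$
By \eqref{mom} for $i=0$, and by parity for $i\ge1$,
\begin{equation}\label{bal}
\int(pw^{p-1}-c_*y_1^2w^p)Z_i=0,\qquad i=0,\dots,n .
\end{equation}

Fix a nonnegative $\eta\in C_c^\infty(B_1)$ with $\eta\not\equiv0$, and define $q=(q_0,\dots,q_n)$ by
$$
q=(|y|^2,y_1,\dots,y_n)\quad\text{if }d\ge4,\qquad\qquad q=(\eta Z_0,\dots,\eta Z_n)\quad\text{if }d\le3 .
$$
In both cases
\begin{equation}\label{q}
|q|\,w\le C,\qquad\text{and the matrix }\Big(\int q_jw^pZ_i\Big)_{0\le i,j\le n}\text{ is invertible.}
\end{equation}
Indeed, for $d\ge4$ the matrix is diagonal by parity, with nonzero diagonal entries by \eqref{mom}. For $d\le3$ it is a Gram matrix of linearly independent real analytic functions.

Define bounded linear functionals on $C_0(\R^n)$ by $\pi_i(\psi)=\int pw^{p-1}Z_i\psi$. Fubini's theorem and $TZ_i=Z_i$ give
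\begin{equation}\label{pi}
\pi_i(Ig)=\int gZ_i\quad\text{if }|g|\le Cw^{p-1},\qquad\text{and hence}\qquad\pi_i(\psi-T\psi)=0 .
\end{equation}
Let
$$
Y=\{\psi\in C_0(\R^n):\pi_0(\psi)=\dots=\pi_n(\psi)=0\}\times\R^{n+1},
$$
with the norm $\|\psi\|_{L^\infty}+|t|$.

\begin{lemma}\label{lin}
The operator $\cL(\psi,t)=\psi-T\psi-I\big((t\cdot q)w^p\big)$ is an isomorphism from $Y$ onto $C_0(\R^n)$.
\end{lemma}

\begin{proof}
If $\|\psi\|_{L^\infty}\le1$, then $|T\psi|\le pI(w^{p-1})\in C_0(\R^n)$. These functions $T\psi$ are also equicontinuous, since translation is continuous on $L^{s_1'}$ and $L^{s_2'}$. So $T$ is compact on $C_0(\R^n)$ and $1-T$ has Fredholm index zero. To obtain $\cL$ we restrict $1-T$ to a subspace of codimension $n+1$ and add $n+1$ variables. Thus $\cL$ has index zero, and it suffices to prove that it is injective.

Suppose $\cL(\psi,t)=0$. Applying $\pi_i$ and using \eqref{pi} and \eqref{q}, we get $t=0$. Hence $\psi=T\psi$. We now follow the classical nondegeneracy argument (cf. \cite{BE91,DDS13}). Write $\langle y\rangle=(1+|y|^2)^{1/2}$ and recall that
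$$
I(\langle\cdot\rangle^{-b})(y)\le C
\begin{cases}
\langle y\rangle^{2m-b},&2m<b<n,\\
\langle y\rangle^{-d}\log(1+\langle y\rangle),&b=n,\\
\langle y\rangle^{-d},&b>n.
\end{cases}
$$
Taking $b=\alpha+4m$, we see that a bound $|\psi|\le C\langle y\rangle^{-\alpha}$ with $\alpha\ge0$ improves to $|\psi|\le C\langle y\rangle^{-\min\{\alpha+m,d\}}$. After finitely many steps, $|\psi|\le Cw$. So $\psi/w=f\circ F$ with $f\in L^\infty(\Sn)$.

Since $w$ is a multiple of $\rho^{d/2}$, formula \eqref{conf} turns $w=I(w^p)$ and $\psi=T\psi$ into $P_mf=p\,P_m(1)f$. The eigenvalues \eqref{eig} increase strictly with $j$, and the one for $j=1$ is $p$ times the one for $j=0$. Hence $f$ is a spherical harmonic of degree one. The kernel of $1-T$ therefore has dimension at most $n+1$ and is spanned by $Z_0,\dots,Z_n$. The conditions $\pi_i(\psi)=0$ now give $\int w^{p-1}\psi^2=0$, so $\psi=0$.
\end{proof}

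\medskip
\noindent{\it Step 2. Constructing the background solution.} We need a regular solution whose coefficient has the following form near $\Lambda$:
\begin{equation}\label{form}
K_0=1\quad\text{if }d\ne4,\qquad\qquad K_0=1-c_*x_1^2u_0\quad\text{if }d=4 .
\end{equation}

\begin{lemma}\label{back}
Let $0<\varepsilon_1<\frac14\inf k$. There are an open set $\Omega_0$ with $\Lambda\subset\Omega_0\Subset\Omega$ and positive functions $K_0$ and $u_0\in C^{2m}(\R^n)\cap C^\infty(\Omega)$ such that
$$
u_0=I(K_0u_0^p),\qquad u_0\le Cw,\qquad K_0-k\in C_c^\infty(\Omega),\qquad\|K_0-k\|_{C^\ell}<\varepsilon_1,
$$
and such that \eqref{form} holds and $u_0<\varepsilon_1$ in $\Omega_0$.
\end{lemma}

\begin{proof}
Pick $e\in\Omega\setminus\Lambda$. Choose $\theta,\zeta\in C_c^\infty(\Omega)$ with values in $[0,1]$ and disjoint supports, such that $\theta=1$ near $e$ and $\zeta=1$ on an open set $\Omega_0\supset\Lambda$. Let $g=c_*x_1^2\zeta$ if $d=4$, and $g=0$ otherwise. For $0<\mu\le1$ put
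$$
V_\mu(x)=c_{n,m}(\mu^2+|x-e|^2)^{-d/2},\qquad\text{so that}\qquad V_\mu=\mu^{2m}I(V_\mu^p).
$$
With constants independent of $\mu$, we have $V_\mu\ge2c_1w$ in $\R^n$ for some $c_1>0$, and $V_\mu\le Cw$ on $\supp(1-\theta)$. For $|s|\le c_1w(x)$ define
$$
N_\mu(x,s)=(1-\theta)\Big\{\big(k-\mu^{d/2}g\,(V_\mu+s)\big)(V_\mu+s)^p-V_\mu^p\Big\}.
$$
Then $|N_\mu|\le Cw^p$ and $|\partial_sN_\mu|\le Cw^{p-1}$. Since $I(w^p)=w$, for small $\mu$ the map $\sigma\mapsto\mu^{2m}I(N_\mu(\cdot,\sigma))$ is a contraction of $\{\sigma\in C(\R^n):|\sigma|\le c_1w\}$ into itself for the norm $\sup|\sigma|/w$. Its fixed point satisfies $|\sigma|\le C\mu^{2m}w$.

Since $k\in C^1$, \eqref{int} and the Schauder estimates give $\sigma\in C^{2m}(\R^n)$. For $x\in\Omega$, every derivative of $N_\mu$ in $(x,s)$ is bounded uniformly in $\mu$. Induction on $j$ in \eqref{int} therefore gives
\begin{equation}\label{sig}
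\|\sigma\|_{C^j(\Omega')}\le C(j,\Omega')\mu^{2m}\qquad\text{for all }j\ge0\text{ and }\Omega'\Subset\Omega .
\end{equation}

Set $u_0=\mu^{d/2}(V_\mu+\sigma)>0$. Because $\theta k=\theta$ and $\theta g=0$, we have $u_0=I(K_0u_0^p)$ with
$$
K_0=k-gu_0+\theta\big[(1+\sigma/V_\mu)^{-p}-1\big].
$$
Thus $K_0-k\in C_c^\infty(\Omega)$, and \eqref{form} holds in $\Omega_0$. On $\supp\zeta$, the function $u_0$ and all its derivatives are $O(\mu^{d/2})$.

It remains to show that $\sigma/V_\mu\to0$ in $C^\ell(\supp\theta)$ as $\mu\to0$. The derivatives of order $j$ of $1/V_\mu$ are $O(1+\mu^{d-j})$ in $\Omega$. So \eqref{sig} gives $\|\sigma/V_\mu\|_{C^{n-1}(\supp\theta)}\le C\mu$, which settles the case $\ell\le n-1$. Now let $k\equiv1$. If $d\ne4$, then $N_\mu(\cdot,0)=0$ and so $\sigma=0$. If $d=4$, then $1/V_\mu$ is a polynomial with bounded coefficients, and \eqref{sig} suffices for every $\ell$. The lemma follows by taking $\mu$ small.
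\end{proof}

\medskip
\noindent{\it Step 3. Inserting one bubble.} This is the main step, and it is purely local.

\begin{proposition}\label{glue}
Let $u_0,K_0$ be positive smooth functions on an open set $\Omega_0$ which satisfy $(-\Delta)^mu_0=K_0u_0^p$ and \eqref{form}. Let $z\in\Omega_0\cap\Pi$. For every sufficiently small $r>0$ there are functions $v_\lambda,h_\lambda\in C_c^\infty(B_r(z))$, defined for all small $\lambda>0$, such that
\begin{equation}\label{glued}
u_0+v_\lambda\ge\tfrac12u_0,\qquad(-\Delta)^m(u_0+v_\lambda)=(K_0+h_\lambda)(u_0+v_\lambda)^p\qquad\text{in }\Omega_0,
\end{equation}
and such that, as $\lambda\to0$:
\begin{itemize}
\item[(i)] $v_\lambda(z)\to\infty$ and $\|v_\lambda\|_{L^p}\to0$;
\item[(ii)] if $d\ge4$, then $\|h_\lambda\|_{C^j}\to0$ for every $j$;
\item[(iii)] if $d\le3$, then $\|h_\lambda\|_{C^{j_d}}\to0$ and $\limsup\,[h_\lambda]_d\le\bar Cu_0(z)$, where $\bar C=\bar C(n,m)>0$.
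\end{itemize}
\end{proposition}

\begin{proof}
Translation by $z\in\Pi$ preserves \eqref{form}, so we may assume $z=0$. Put $a=u_0(0)$ and fix $r_0<1$ with $\overline B_{r_0}\subset\Omega_0$. For $r<r_0$ choose $\chi\in C_c^\infty(B_r)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{r/2}$. For $0<\lambda<1$ write
$$
\tau=\lambda^{d/2},\qquad\tilde f(y)=f(\lambda y),\qquad D_\lambda=B_{r/\lambda},
$$
so that $\tau^{p-1}=\lambda^{2m}$. Below, $C$ may depend on $u_0,K_0,r_0$ but not on $r$ or $\lambda$, while $C_r$ may also depend on $r$.

\smallskip
{\it (a) The limit problem.} Let $Q(y)=-c_*ay_1^2$ if $d=4$, and $Q=0$ otherwise. For $s\in\R$ and $t\in\R^{n+1}$ set
$$
G_0(y,s,t)=pw^{p-1}(a+s)+(Q+t\cdot q)w^p .
$$
Since $|Q|w\le C$, Lemma \ref{lin} allows us to define
$$
(\psi^*,t^*)=\cL^{-1}I(paw^{p-1}+Qw^p)\in Y .
$$
This is linear in $a$, so $|t^*|\le C(n,m)a$. If $d=4$, then applying $\pi_i$ and using \eqref{pi} and \eqref{bal} gives $\sum_jt_j^*\int q_jw^pZ_i=0$ for all $i$. Hence, by \eqref{q},
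\begin{equation}\label{t0}
t^*=0\qquad\text{if }d=4 .
\end{equation}

\smallskip
{\it (b) The rescaled equation.} Set $A=A(y,s)=(w+\tau\tilde u_0+\tau s)_+$ and
$$
G_\lambda(y,s,t)=\frac1\tau\Big\{\tilde\chi\big[(\tilde K_0+\tau\,t\cdot q)A^p-\tilde K_0(\tau\tilde u_0)^p\big]-w^p\Big\},
$$
where terms containing $\tilde\chi$ are zero outside $D_\lambda$. We shall solve
\begin{equation}\label{fp}
\psi=I\big(G_\lambda(\cdot,\psi,t)\big),\qquad(\psi,t)\in Y .
\end{equation}
Let $R_\lambda=G_\lambda-G_0$. Since $\psi-I(G_0(\cdot,\psi,t))=\cL(\psi-\psi^*,t-t^*)$, equation \eqref{fp} says that $(\psi,t)$ is a fixed point of
$$
\Phi_\lambda(\psi,t)=(\psi^*,t^*)+\cL^{-1}I\big(R_\lambda(\cdot,\psi,t)\big).
$$
The function $R_\lambda(\cdot,\psi,t)$ is continuous and is $O(w^{p-1})$ at infinity, so $\Phi_\lambda$ maps $Y$ into $Y$.

We work in the closed ball $\mathcal B\subset Y$ of center $(\psi^*,t^*)$ and radius $1$. Thus only the values $|s|,|t|\le M:=\|\psi^*\|_{L^\infty}+|t^*|+1$ occur. For these values,
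\begin{equation}\label{basic}
|A-w|\le C\tau\quad\text{and}\quad\tau|q|\le C\qquad\text{in }D_\lambda .
\end{equation}
The second bound is clear for $d\le3$. For $d\ge4$ it follows from $\tau|q|\le\lambda^{d/2-2}+\lambda^{d/2-1}$ in $D_\lambda$.

\smallskip
{\it (c) The Lipschitz constant of $\Phi_\lambda$.} As $p>1$, the function $R_\lambda$ is $C^1$ in $(s,t)$, with
$$
\partial_sR_\lambda=p\tilde\chi(\tilde K_0+\tau\,t\cdot q)A^{p-1}-pw^{p-1},\qquad\nabla_tR_\lambda=(\tilde\chi A^p-w^p)\,q .
$$
Let $\omega_\lambda(y)$ be the supremum of $|\partial_sR_\lambda|+|\nabla_tR_\lambda|$ over $|s|,|t|\le M$. Since $K_0(0)=1$, we have $\omega_\lambda\to0$ pointwise as $\lambda\to0$. By \eqref{basic} and \eqref{q},
$$
A^{p-1}+|q|A^p\le C(w^{p-1}+\tau^{p-1})+C|q|(w^p+\tau^p)\le C(w^{p-1}+\lambda^{2m})\qquad\text{in }D_\lambda .
$$
Hence $\omega_\lambda(y)\le Cw(y)^{p-1}+C\lambda^{2m}\one_{B_r}(\lambda y)$ in $\R^n$. Lemma \ref{dom} and \eqref{scal} give
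$$
\limsup_{\lambda\to0}\|\omega_\lambda\|_*\le Cr^{2m}.
$$
The Lipschitz constant of $\Phi_\lambda$ on $\mathcal B$ is at most $\|\cL^{-1}\|\,\|\omega_\lambda\|_*$. From now on $r$ is any fixed radius with $Cr^{2m}\|\cL^{-1}\|\le1/4$. Then this Lipschitz constant is at most $1/2$ for all small $\lambda$.

\smallskip
{\it (d) The error at the center of $\mathcal B$.} We claim that $E_\lambda:=R_\lambda(\cdot,\psi^*,t^*)$ satisfies
\begin{equation}\label{err}
\|E_\lambda\|_*\to0\qquad\text{as }\lambda\to0 .
\end{equation}
With $A=A(y,\psi^*(y))$, write $G_\lambda(\cdot,\psi^*,t^*)=J_1+J_2+J_3$, where
$$
J_1=\frac{\tilde\chi\tilde K_0-1}\tau\,w^p,\qquad J_2=\tilde\chi\,(t^*\cdot q)A^p,\qquad J_3=\tilde\chi\tilde K_0\,\frac{A^p-w^p-(\tau\tilde u_0)^p}\tau .
$$
For fixed $y$ we have $J_1\to Qw^p$ by \eqref{form}, $J_2\to(t^*\cdot q)w^p$, and $J_3\to pw^{p-1}(a+\psi^*)$. Thus $E_\lambda\to0$ pointwise.

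By \eqref{form}, $|\chi K_0-1|\le C_r|x|^{d/2}$ in $\R^n$, and so
$$
|J_1|\le C_r|y|^{d/2}w^p\le C_rw^{p-1}.
$$
By \eqref{basic} and \eqref{q},
$$
|J_2|\le Cw^{p-1}+C\lambda^{2m}\,\tau|t^*\cdot q|\,\one_{D_\lambda}.
$$
At points of $D_\lambda$ where $w\ge\tau$, we have $|A^p-w^p|+(\tau\tilde u_0)^p\le C\tau w^{p-1}$. At points of $D_\lambda$ where $w<\tau$, we have $A\le C\tau$, and therefore
$$
|A^p-(\tau\tilde u_0)^p|+w^p\le C\tau^{p-1}(w+\tau|\psi^*|).
$$
Together these give
$$
|J_3|\le Cw^{p-1}+C\lambda^{2m}\big(\min\{w/\tau,1\}+|\psi^*|\big)\one_{D_\lambda}.
$$
Also $|G_0(\cdot,\psi^*,t^*)|\le Cw^{p-1}$. Consequently $|E_\lambda(y)|\le C_rw(y)^{p-1}+\lambda^{2m}b_\lambda(\lambda y)$, where
$$
b_\lambda(x)=C\one_{B_r}(x)\Big(\min\{w_\lambda(x),1\}+|\psi^*(x/\lambda)|+\tau|t^*\cdot q(x/\lambda)|\Big).
$$
The last term in the bracket tends to zero uniformly in $B_r$. Indeed, it is $O(\tau)$ if $d\le3$, it is $O(\lambda^{d/2-2})$ if $d\ge5$, and it vanishes by \eqref{t0} if $d=4$. The other two terms are uniformly bounded and tend to zero for $x\ne0$, since $\psi^*\in C_0(\R^n)$. So $\|b_\lambda\|_*\to0$ by dominated convergence and \eqref{holder}, and Lemma \ref{dom} proves \eqref{err}.

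By (c) and \eqref{err}, for small $\lambda$ the map $\Phi_\lambda$ is a contraction of $\mathcal B$ into itself. Its fixed point $(\psi_\lambda,t_\lambda)$ solves \eqref{fp} and satisfies
\begin{equation}\label{conv}
\|\psi_\lambda-\psi^*\|_{L^\infty}+|t_\lambda-t^*|\le2\|\cL^{-1}\|\,\|E_\lambda\|_*\to0 .
\end{equation}

\smallskip
{\it (e) Returning to the original variables.} Define
$$
W_\lambda(x)=w_\lambda(x)+\psi_\lambda(x/\lambda),\qquad H_\lambda(x)=\lambda^{d/2}\,t_\lambda\cdot q(x/\lambda).
$$
By \eqref{fp}, $w+\tau\psi_\lambda=I(w^p+\tau G_\lambda(\cdot,\psi_\lambda,t_\lambda))$. Since $\tau^{p-1}=\lambda^{2m}$, this rescales to
\begin{equation}\label{W}
W_\lambda=I\Big(\chi\big[(K_0+H_\lambda)(u_0+W_\lambda)_+^p-K_0u_0^p\big]\Big).
\end{equation}
Given $\kappa>0$, choose $L$ such that $|\psi^*|<\kappa$ outside $B_L$. By \eqref{conv}, for small $\lambda$ we have $|\psi_\lambda(x/\lambda)|<2\kappa$ when $|x|\ge L\lambda$. When $|x|\le L\lambda$, the function $w_\lambda$ tends to infinity uniformly and $\psi_\lambda$ stays bounded. It follows that
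\begin{equation}\label{Wprop}
\liminf_{\lambda\to0}\,\inf_{\R^n}W_\lambda\ge0,\qquad W_\lambda(0)\to\infty,\qquad W_\lambda\to0\ \text{ locally uniformly in }\R^n\setminus\{0\}.
\end{equation}
In particular $W_\lambda\ge-u_0/2$ in $B_r$ for small $\lambda$. The positive part in \eqref{W} can thus be dropped, and $W_\lambda$ is smooth by \eqref{int}.

If $d\ge4$, then
$$
H_\lambda(x)=\lambda^{\frac d2-2}\,t_{\lambda,0}|x|^2+\lambda^{\frac d2-1}\sum_{j=1}^nt_{\lambda,j}x_j\longrightarrow0\qquad\text{in }C^\infty_{\rm loc}(\R^n).
$$
For $d\ge5$ this holds because $t_\lambda$ is bounded, and for $d=4$ because $t_\lambda\to0$ by \eqref{t0} and \eqref{conv}. If $d\le3$, then $\supp H_\lambda\subset B_\lambda$, and by \eqref{semi} and \eqref{conv},
$$
\|H_\lambda\|_{C^{j_d}}\le C\lambda^{\frac d2-j_d}\to0,\qquad[H_\lambda]_d=[t_\lambda\cdot q]_d\to[t^*\cdot q]_d\le\bar Ca .
$$
In all cases $H_\lambda\to0$ in $C^\infty_{\rm loc}(\R^n\setminus\{0\})$. By \eqref{W}, $(-\Delta)^mW_\lambda$ is a fixed smooth function of $(x,W_\lambda,H_\lambda)$ which vanishes when $W_\lambda=H_\lambda=0$. Starting from \eqref{Wprop} and applying \eqref{int} inductively, we obtain
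\begin{equation}\label{Wsm}
W_\lambda\to0\qquad\text{in }C^\infty_{\rm loc}(\R^n\setminus\{0\}).
\end{equation}

\smallskip
{\it (f) Cutting off.} Put
$$
v_\lambda=\chi W_\lambda,\qquad h_\lambda=\frac{(-\Delta)^m(u_0+v_\lambda)}{(u_0+v_\lambda)^p}-K_0 .
$$
Both functions are smooth and supported in $\supp\chi$, and \eqref{glued} holds. In $B_{r/2}$ we have $\chi=1$, so $h_\lambda=H_\lambda$ there by \eqref{W}. For $|x|\ge r/2$, both $h_\lambda$ and $\chi H_\lambda$ tend to zero uniformly with all their derivatives, by \eqref{Wsm} and (e). Hence
$$
\|h_\lambda-\chi H_\lambda\|_{C^j(\R^n)}\to0\qquad\text{for every }j .
$$
Together with the estimates of $H_\lambda$ in (e), this proves (ii) and (iii); note that $\chi H_\lambda=H_\lambda$ when $d\le3$ and $\lambda<r/2$.

Finally, $v_\lambda(0)\to\infty$ by \eqref{Wprop}. Also $\int w_\lambda^p=\lambda^{d/2}\int w^p\to0$, and $\psi_\lambda(\cdot/\lambda)\to0$ in $L^p(B_r)$ by dominated convergence. This proves (i).
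\end{proof}

\medskip
\noindent{\it Step 4. Defining $u$ and $K$.} Let $\varepsilon_1\in(0,\frac14\inf k)$, and take $u_0,K_0,\Omega_0$ from Lemma \ref{back}. Let $\{z_i'\}_{i\ge1}$ be a sequence in $\Lambda$ in which each point of a countable dense subset of $\Lambda$ occurs infinitely often. Since $\Lambda$ has empty interior in $\Pi$, we can choose distinct points
$$
z_i\in(\Omega_0\cap\Pi)\setminus\Lambda\qquad\text{with}\qquad|z_i-z_i'|<\frac1{4i}.
$$
The set of limits of subsequences of $\{z_i\}$ is exactly $\Lambda$. In particular, each $z_i$ is at a positive distance from the others. Choose $r_i<\frac12\dist(z_i,\Lambda)$ so small that the balls $U_i=B_{r_i}(z_i)$ have pairwise disjoint closures contained in $\Omega_0$, and that Proposition \ref{glue} applies to each of them. These balls form a locally finite family in $\R^n\setminus\Lambda$.

Apply Proposition \ref{glue} in each $U_i$, always to the same pair $(u_0,K_0)$. For a sufficiently small $\lambda=\lambda_i$ we obtain $v_i,h_i\in C_c^\infty(U_i)$ which satisfy \eqref{glued} and
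\begin{gather}
\|v_i\|_{L^p}\le2^{-i},\qquad v_i(z_i)\ge i\max\{\varphi(s):\dist(z_i,\Lambda)\le s\le\tfrac12\},\label{ch1}\\
\|h_i\|_{C^{\ell+i}}\le2^{-i}\varepsilon_1\qquad\text{if }d\ge4,\label{ch2}\\
\|h_i\|_{C^{j_d}}\le2^{-i}\varepsilon_1\quad\text{and}\quad[h_i]_d\le2\bar C\varepsilon_1\qquad\text{if }d\le3 .\label{ch3}
\end{gather}
In \eqref{ch3} we used $u_0(z_i)<\varepsilon_1$. Define
$$
u=u_0+\sum_{i=1}^\infty v_i,\qquad K=K_0+\sum_{i=1}^\infty h_i .
$$
At each point at most one term of each series is nonzero. Hence $u\ge u_0/2>0$ and $|K-k|\le2\varepsilon_1$, so $K$ lies between two positive constants. By \eqref{ch1} and local finiteness, $u\in L^p(\R^n)\cap C^{2m}(\R^n\setminus\Lambda)$. Outside $\Omega$ we have $u=u_0=O(|x|^{2m-n})$.

Since $v_i\in C_c^\infty(\R^n)$, we have $v_i=I((-\Delta)^mv_i)$. By \eqref{glued} this means
$$
I(\one_{U_i}Ku^p)=I(\one_{U_i}K_0u_0^p)+v_i .
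$$
Outside $\bigcup_iU_i$ we have $Ku^p=K_0u_0^p$. Summing over $i$ by monotone convergence, we find
$$
I(Ku^p)=I(K_0u_0^p)+\sum_{i=1}^\infty v_i=u\qquad\text{everywhere in }\R^n .
$$
The function $Ku^p$ is positive, integrable, and locally bounded in $\R^n\setminus\Lambda$. So $u$ solves \eqref{eqR} in the sense of distributions, hence classically in $\R^n\setminus\Lambda$, and
$$
(-\Delta)^su=I_{2m-2s}(Ku^p)>0\qquad\text{in }\R^n\setminus\Lambda,\quad 1\le s\le m-1 .
$$
This proves (b).

Given $z\in\Lambda$, take a subsequence $z_i\to z$. For large $i$ in this subsequence, $\dist(z_i,\Lambda)\le|z_i-z|\le1/2$. Then \eqref{ch1} gives $u(z_i)\ge i\varphi(|z_i-z|)$, which proves (c).

\medskip
\noindent{\it Step 5. The regularity of $K$.} Let $h=\sum_ih_i$. It is supported in $\overline{\Omega_0}\subset\Omega$ and, by local finiteness, is smooth in $\R^n\setminus\Lambda$.

If $d\ge4$, then by \eqref{ch2} the series converges in $C^j(\R^n)$ for every $j$. Hence $K-k\in C_c^\infty(\Omega)$ and $\|K-k\|_{C^\ell}\le2\varepsilon_1$.

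If $d\le3$, then by \eqref{ch3} the series converges in $C^{j_d}(\R^n)$ and $\|h\|_{C^{j_d}}\le\varepsilon_1$. For any two points $x,x'$, the difference $\nabla^{j_d}h_i(x)-\nabla^{j_d}h_i(x')$ is nonzero for at most two indices $i$, because the balls $U_i$ are disjoint. Therefore
$$
[h]_d\le2\sup_i\,[h_i]_d\le4\bar C\varepsilon_1 .
$$
With Lemma \ref{back} and \eqref{semi}, this gives $\|K-k\|_{\X_d}\le C(n,m)\varepsilon_1$.

Finally, \eqref{form} gives $K_0=1$ and $\nabla K_0=0$ on $\Lambda\subset\Pi$, and each $h_i$ vanishes near $\Lambda$. So $K=1$ on $\Lambda$. If $d\ge3$, the series converges in $C^1$, and also $\nabla K=0$ on $\Lambda$. Taking $\varepsilon_1$ small, we obtain (a). Theorem \ref{thmR} is proved. \hfill$\square$

\begin{remark}
For $n\ge2m+5$ the singular solution can also be made to define a complete metric. For a suitable $c>0$, the function $u_0=c|x|^{-d/2}$ solves $(-\Delta)^mu_0=u_0^p$ in $\R^n\setminus\{0\}$. Apply Proposition \ref{glue} to it in disjoint balls $U_i$ converging to $0$, with \eqref{ch1} and \eqref{ch2} for $\Lambda=\{0\}$. Then $K=1+\sum_ih_i$ is smooth on $\R^n$ and as close to $1$ in $C^\ell$ as we wish, and $K-1$ vanishes to infinite order at $0$. The function $u=u_0+\sum_iv_i$ solves \eqref{eqR} in $\R^n\setminus\{0\}$, and $u(x)\ne O(\varphi(|x|))$ as $x\to0$. Since $u\ge u_0/2$, the metric $u^{4/d}|dx|^2$ is complete on $\R^n\setminus\{0\}$.
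\end{remark}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{BE91} G. Bianchi, H. Egnell, A note on the Sobolev inequality. {\it J. Funct. Anal.} 100 (1991), 18--24.

\bibitem{B95} T. Branson, Sharp inequalities, the functional determinant, and the complementary series. {\it Trans. Amer. Math. Soc.} 347 (1995), 3671--3742.

\bibitem{Br08} S. Brendle, Blow-up phenomena for the Yamabe equation. {\it J. Amer. Math. Soc.} 21 (2008), 951--979.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth. {\it Comm. Pure Appl. Math.} 42 (1989), 271--297.

\bibitem{CL97} C.-C. Chen, C.-S. Lin, Estimates of the conformal scalar curvature equation via the method of moving planes. {\it Comm. Pure Appl. Math.} 50 (1997), 971--1017.

\bibitem{DDS13} J. D\'avila, M. del Pino, Y. Sire, Nondegeneracy of the bubble in the critical case for nonlocal equations. {\it Proc. Amer. Math. Soc.} 141 (2013), 3865--3870.

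\bibitem{D03} O. Druet, From one bubble to several bubbles: the low-dimensional case. {\it J. Differential Geom.} 63 (2003), 399--473.

\bibitem{DY21} X. Du, H. Yang, Large singular solutions for conformal $Q$-curvature equations on $\mathbb S^n$. {\it J. Differential Equations} 280 (2021), 618--643. arXiv:2009.02069.

\bibitem{DYY26} X. Du, H. Yang, R. Yang, Large singular solutions for the conformal scalar curvature equation. arXiv:2612.05208.

\bibitem{HJWXZ} Z.-C. Han, Q. Jiang, H.-Y. Wang, J. Xiong, L. Zhang, Isolated singularities of solutions to the Yamabe equation in higher dimensions II. arXiv:2610.24703.

\bibitem{JLX} T. Jin, Y.Y. Li, J. Xiong, The Nirenberg problem and its generalizations: a unified approach. {\it Math. Ann.} 369 (2017), 109--151.

\bibitem{JX21} T. Jin, J. Xiong, Asymptotic symmetry and local behavior of solutions of higher order conformally invariant equations with isolated singularities. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 38 (2021), 1167--1216.

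\bibitem{JY23} T. Jin, H. Yang, Local estimates for conformal $Q$-curvature equations. {\it J. Funct. Anal.} 285 (2023), Paper No. 109940. arXiv:2107.04437.

\bibitem{Leung03} M. C. Leung, Blow-up solutions of nonlinear elliptic equations in $\R^n$ with critical exponent. {\it Math. Ann.} 327 (2003), 723--744.

\bibitem{Leung11} M. C. Leung, Construction of blow-up sequence for the conformal scalar curvature equation on $S^n$. I, II, and Appendix. arXiv:1110.1157.

\bibitem{Lin98} C.-S. Lin, A classification of solutions of a conformally invariant fourth order equation in $\R^n$. {\it Comment. Math. Helv.} 73 (1998), 206--231.

\bibitem{Lin00} C.-S. Lin, Estimates of the scalar curvature equation via the method of moving planes III. {\it Comm. Pure Appl. Math.} 53 (2000), 611--646.

\bibitem{RV19} F. Robert, J. V\'etois, Blowing-up solutions for second-order critical elliptic equations: the impact of the scalar curvature. arXiv:1912.09376.

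\bibitem{S88} R. Schoen, The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation. {\it Comm. Pure Appl. Math.} 41 (1988), 317--392.

\bibitem{SY88} R. Schoen, S.-T. Yau, Conformally flat manifolds, Kleinian groups and scalar curvature. {\it Invent. Math.} 92 (1988), 47--71.

\bibitem{T05} S. Taliaferro, Existence of large singular solutions of conformal scalar curvature equations in $S^n$. {\it J. Funct. Anal.} 224 (2005), 192--216.

\bibitem{TZ03} S. Taliaferro, L. Zhang, Arbitrarily large solutions of the conformal scalar curvature problem at an isolated singularity. {\it Proc. Amer. Math. Soc.} 131 (2003), 2895--2902.

\bibitem{TZ06} S. Taliaferro, L. Zhang, Asymptotic symmetries for conformal scalar curvature equations with singularity. {\it Calc. Var. Partial Differential Equations} 26 (2006), 401--428.

\bibitem{WX99} J. Wei, X. Xu, Classification of solutions of higher order conformally invariant equations. {\it Math. Ann.} 313 (1999), 207--228.

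\bibitem{Z02} L. Zhang, Refined asymptotic estimates for conformal scalar curvature equation via moving sphere method. {\it J. Funct. Anal.} 192 (2002), 491--516.

\end{thebibliography}

\end{document}
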